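\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\makeatletter
\renewcommand\section{\@startsection {section}{1}{\z@}
{-30pt \@plus -1ex \@minus -.2ex}
{2.3ex \@plus.2ex}
{\normalfont\normalsize\bfseries}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname. }
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wrd}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf ON INFINITE MULTIPLICATIVE $B_h$ SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=12.875pt

\begin{abstract}
Let $\gamma_h$ be the supremum of the exponents $\gamma$ for which some infinite set $A$ with distinct $h$-fold products satisfies $|A(n)|\ge\pi(n)+n^{\gamma}$ for all large $n$. We prove that $\gamma_h=\frac12+\frac{1+o(1)}{4h}$ as $h\to\infty$. For large $h$ this is smaller than the exponent for finite sets, in contrast with the case $h=2$. We also prove the exponent $\frac{h+1}{2h}$ proposed by Erd\H{o}s, for every $h\ge 3$, for all sets whose counting function never drops far below that of the primes.
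\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $A(x)=A\cap[1,x]$. The number of primes up to $x$ is $\pi(x)$, and the number of distinct prime factors of $x$ is $\omega(x)$.

Let $h\ge2$. We say that $A\subseteq\mathbb Z^+$ is a {\it multiplicative $B_h$ set} if, for each $j\le h$, different $j$-element subsets of $A$ have different products. When $|A|\ge2h$, it is enough to require this for $j=h$. All our results remain true if repeated factors are allowed in the products.

For $h=2$, the case of multiplicative Sidon sets, Erd\H{o}s \cite{ep38,ep69} proved that the largest such subset of $[n]$ has $\pi(n)+\Theta(n^{3/4}/(\log n)^{3/2})$ elements. For general $h$ he asked whether every multiplicative $B_h$ set $A\subseteq[n]$ satisfies
\begin{equation}\label{erdos}
|A|\le\pi(n)+O\big(n^{\frac{h+1}{2h}}\big)
\end{equation}
(see \cite[Problem 425]{bloom}). To our knowledge this is open for $h\ge4$. For a lower bound, take the primes in $(\sqrt n,n]$ together with the products $pq$ along the edges of a graph of girth greater than $2h$ on the smaller primes. The graphs of Lazebnik, Ustimenko and Woldar \cite{luw} give in this way
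\begin{equation}\label{finite}
|A|\ge\pi(n)+n^{\frac12+\frac1{3h-2}-o(1)}.
\end{equation}
The exponent in \eqref{erdos} would be attained if the girth conjecture of Erd\H{o}s holds.

Two neighbouring problems have been studied in detail. Pach \cite{pach15,pach19} considered sets in which $a_1\cdots a_h=b_1\cdots b_h$ has no solution in $2h$ distinct elements. Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ess} considered sets in which no $2h$ elements multiply to a square; see also \cite{gyori,nv,pv}. In both problems the exponent of the error term is known only for small $h$.

The infinite problem was raised by Pach and S\'andor \cite{ps}, who solved it for $h=2$. They showed that an infinite multiplicative Sidon set can keep $|A(n)|-\pi(n)$ of order $n^{3/4}/(\log n)^3$ for all large $n$, and that no larger order is possible. They also showed that a larger excess at some scales forces $|A(n)|<\pi(n)$ at others. So for $h=2$ the finite and infinite problems differ by a power of $\log n$. We know of no earlier work on the infinite problem for $h\ge3$.

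Here we determine the exponent in the infinite problem asymptotically in $h$. The answer does not depend on the girth conjecture, and for large $h$ it lies below the exponent in \eqref{finite}. We state the upper bound in a finite form.

\begin{theorem}\label{upper}
There are absolute constants $c_0,C_0>0$ with the following property. For $h\ge3$ put
$$
\Gamma_h=\frac12+\min\left\{\frac1{2h},\ \frac{1+C_0e^{-c_0\sqrt{\log h}}}{4h}\right\},\qquad
\theta_h=\max\left\{\frac23,\ 1-\frac8h\right\}.
$$
Let $\gamma>\Gamma_h$ and $R>0$, and let $n$ be large in terms of $h,\gamma,R$. If $A\subseteq[n]$ is a multiplicative $B_h$ set and
\begin{equation}\label{hyp}
|A(x)|\ge\pi(x)-Rx^{\theta_h}\qquad\text{for every }x\in[n],
\end{equation}
then $|A|\le\pi(n)+n^\gamma$.
\end{theorem}

Thus sets satisfying \eqref{hyp}, such as those containing all primes up to $n$, obey \eqref{erdos} for every $h\geq3$ up to a factor $n^{o(1)}$ in the error term. For large $h$ they obey it with a power of $n$ to spare. Applying Theorem~\ref{upper} to the initial segments of an infinite set gives the following.

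\begin{corollary}\label{deficit}
Let $h\ge3$ and $\gamma>\Gamma_h$, and let $A$ be an infinite multiplicative $B_h$ set. Then
$$
\limsup_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^\gamma}>0\qquad\text{implies}\qquad
\liminf_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{\theta_h}}=-\infty .
$$
\end{corollary}

The next theorem shows that the constant $1/4$ in $\Gamma_h$ is best possible.

\begin{theorem}\label{lower}
For every $h\ge2$ there is an infinite multiplicative $B_h$ set $A$ which contains every prime and satisfies
$$
|A(n)|\ge\pi(n)+n^{\frac h{2h-1}}\exp\left(-O_h\big(\sqrt{\log n}\,\log\log n\big)\right)
$$
for all large $n$. Moreover, no nonempty subset of $A$ with at most $2h$ elements has a square product.
\end{theorem}

\begin{corollary}\label{main}
Let $\gamma_h$ be the supremum of those $\gamma$ for which some infinite multiplicative $B_h$ set has $|A(n)|\ge\pi(n)+n^\gamma$ for all large $n$. Then
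$$
\frac12+\frac1{4h-2}\le\gamma_h\le\Gamma_h\quad(h\ge3),\qquad\text{and so}\qquad
\gamma_h=\frac12+\frac{1+o(1)}{4h}\quad(h\to\infty).
$$
\end{corollary}

The deficit in Corollary~\ref{deficit} also has the right form: the constant $8$ in $\theta_h$ cannot be replaced by a number below $1/7$.

\begin{proposition}\label{sharp}
For every $h\ge25$ there is an infinite multiplicative $B_h$ set with
$$
|A(n)|\ge\pi(n)-O\big(n^{1-\frac1{7h}}\big)\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{|A(n)|-\pi(n)}{n^{\frac12+\frac{0.26}h}}>0 .
$$
\end{proposition}

We do not settle \eqref{erdos} without the hypothesis \eqref{hyp}, and we do not determine $\gamma_h$ exactly for any fixed $h\ge3$.

The proofs draw on the following earlier ideas. Factorizing the elements and passing to a graph without short cycles is the method of Erd\H{o}s. That primes lying in $A$ restrict the other elements, while missing primes cause a deficit, was exploited in \cite{ps}. Lefmann, Pudl\'ak and Savick\'y \cite{lps} met the exponent $h/(2h-1)$ in the study of sparse parity check matrices. They proved a random lower bound, which we adapt in Theorem~\ref{lower}, and an upper bound for $h$ a power of two, which is the model for our repeated doubling. The same random bound for codes appears in \cite{dpsv}. For general $h$, Naor and Verstra\"ete \cite{nv} obtained an exponent of about $\frac12+\frac2{3h}$ in the matrix problem, and Lemma~\ref{three} adapts their reduction to cycles in graphs.

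Two further ideas are needed here. We use the primes of $A$ to complete approximate relations, and this forces the other elements to have many prime factors, so that they can be cut almost anywhere. We also apply the doubling to paths of a suitable length, in order to reach values of $h$ far from a power of two. Different paths may cancel each other, but we show that such cancellation yields a more efficient configuration from which the argument can be restarted.

\section{Proofs}

\noindent
{\bf Proof of Theorem \ref{upper}}.
Fix $h\ge3$ and $R$, and write $\theta=\theta_h$. Suppose that $\gamma>h/(2h-1)$, and that for infinitely many $n$ there is a multiplicative $B_h$ set $A=A_n\subseteq[n]$ satisfying \eqref{hyp} and $|A|>\pi(n)+n^\gamma$. We will prove that $\gamma\le\Gamma_h$. This suffices, because we will take $c_0\le1$ and $C_0\ge2$, so that $\Gamma_h>h/(2h-1)$.

We let $n\to\infty$ through these values and pass to subsequences freely. Implied constants and $o(1)$ terms may depend on all parameters other than $n$ and $A$. After some general lemmas, the proof has four steps:
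\begin{itemize}
\item many composite elements of $A$ consist largely of primes belonging to $A$;
\item these elements form a bipartite graph of large degree and large girth;
\item from such a graph we build others, whose edges stand for longer products;
\item we iterate this construction.
\end{itemize}

A {\it word} is a formal sum $F=\sum_{a\in A}\varepsilon_a\wrd a$ with $\varepsilon_a\in\{-1,0,1\}$. Its {\it support} is $\{a:\varepsilon_a\ne0\}$, its {\it length} $|F|$ is the size of the support, its {\it degree} is $\sum\varepsilon_a$, and its {\it value} is $\nu(F)=\prod a^{\varepsilon_a}$. The $B_h$ property says that
\begin{equation}\label{Bh}
\text{a nonzero word of degree $0$ and value $1$ has length greater than $2h$.}
\end{equation}
A list of words is {\it coherent} if no element occurs with opposite signs in two of them. The difference of two words in a coherent list is again a word. From any list of words of length at most $h$ we can select a coherent sublist containing at least a proportion $2^{-h}$ of the entries. Indeed, give each element a random sign and keep the words that agree with these signs.

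We need the usual Moore bound for bipartite graphs. Two parallel edges count as a cycle of length $2$.

\begin{lemma}\label{moore}
Suppose that a bipartite multigraph has $m$ edges, vertex classes of sizes at most $X$ and $Y$, and no cycle of length at most $2r$, where $r\geq1$. Then $m<8\max(X,Y)$ or $m^2\le64(XY)^{1+1/r}$.
\end{lemma}

\begin{proof}
Let $m\ge8\max(X,Y)$. Repeatedly delete left vertices of degree below $m/(4X)$ and right vertices of degree below $m/(4Y)$. A nonempty graph remains. Count the non-backtracking walks with $r$ edges from one left vertex, and those from one right vertex. The product of the two counts is at least $(m^2/(64XY))^r$. Walks from the same vertex have different ends, and the two sets of ends lie in opposite classes. Hence the product is at most $XY$.
\end{proof}

Let $\mathcal E$ be a family of nonzero words with pairwise disjoint supports, equal degrees and lengths at most $j$. Suppose that $\nu(E)=x_Ey_E$ for $E\in\mathcal E$, where $x_E$ takes at most $X$ values and $y_E$ takes at most $Y$ values. The {\it graph of $\mathcal E$} has an edge from the left vertex $x_E$ to the right vertex $y_E$ for each $E$. The alternating sum of the words along a cycle is a nonzero word of degree $0$ and value $1$. By \eqref{Bh}, there is no cycle of length at most $2h/j$. Therefore
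\begin{equation}\label{two}
|\mathcal E|\ll X+Y+(XY)^{\frac{r+1}{2r}}\qquad\text{for every integer }1\le r\le h/j .
\end{equation}
We also need a version for three factors.

\begin{lemma}\label{three}
Suppose that each element of $B\subseteq A$ is written as $xyz$, where $x,y,z$ take at most $X,Y,Z$ values respectively, and $XYZ\le n$. Then
$$|B|\ll X+Y+Z+(XYZ)^{1/2}n^{2/(h-1)}.$$
\end{lemma}

\begin{proof}
We identify the elements with their triples and assume that $Z\le X,Y$. Put $D=8n^{1/h}$. Suppose that $P$ pairs $(x,y)$ lie in more than $D$ triples each, and that they account for $m'$ triples in all. These triples are the edges of a bipartite graph between the pairs and the values of $z$, with no cycle of length at most $2h$. If $m'\ge8Z$, then $m'>DP\ge8P$ and $m'^2>64PZn^{1/h}$, contrary to Lemma~\ref{moore}. So $m'<8Z$, and the analogous bounds hold for the other two kinds of pairs. After deleting $O(X+Y+Z)$ triples, every pair lies in at most $D$ triples. We can then greedily select a proportion at least $1/(3D)$ of the remaining triples so that no two agree in two coordinates. Let $m$ be the number selected. It suffices to show that
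\begin{equation}\label{linear}
m\ll(XYZ)^{1/2}n^{1/(2s)},\qquad\text{where }s=\lfloor h/2\rfloor .
\end{equation}
We may assume that $m\ge2Z$.

Take two copies of the set of all pairs $(x,y)$, and give the vertex $(x,y)$ the label $x/y$. For each ordered pair of distinct selected triples $a=(x,y,z)$ and $a'=(x',y',z)$, join the left vertex $(x,y')$ to the right vertex $(x',y)$. Give this edge the colour $z$ and the word $\wrd a-\wrd{a'}$. The value of the word is the left label divided by the right label. The edges at a vertex have different colours.

There are at least $m^2/Z-m\ge m^2/(2Z)$ edges, so some subgraph has minimum degree $d\ge m^2/(4XYZ)$. If $d\le s$, we are done. Otherwise at least $(d-s)^s$ walks with $s$ edges of distinct colours start at a fixed vertex. The alternating sum along such a walk is a word of degree $0$ and length $2s\le h$, whose value is determined by the end of the walk. Each word comes from at most $s!$ walks. In a coherent sublist, different words have different values by \eqref{Bh}. Thus $(d-s)^s\le2^hs!\,XY\ll n$, which gives \eqref{linear}.
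\end{proof}

\medskip
\noindent\underline{Step 1} {\it The primes of $A$.}

Call a positive integer {\it good} if it is squarefree and all its prime factors belong to $A$. Call it {\it bad} if no prime dividing it exactly once belongs to $A$. For $a\in A$, let $g$ be the product of the primes of $A$ that divide $a$ exactly once, and let $b=a/g$. Then $g$ is good and $b$ is bad; we call $b$ the {\it bad part} of $a$. Put
$$
w=n^{1/(2\theta)}=\begin{cases}n^{3/4}&\text{if }h\le24,\\ n^{\frac12+\frac4{h-8}}&\text{if }h\ge25.\end{cases}
$$

\begin{lemma}\label{structure}
For $1\le x\le n$ there are at most $x^\theta n^{o(1)}$ bad integers up to $x$. At least $n^\gamma/2$ composite elements of $A$ have bad part at most $w$.
\end{lemma}

\begin{proof}
Let $\sqrt x\le y\le x\le n$, and let $\pi_A(y,x)$ be the number of primes $p>y$ that divide some element of $A(x)$. If such a prime has $k$ multiples in $A(x)$, form $\lfloor k/2\rfloor\ge(k-1)/2$ disjoint pairs $pv,pv'$ of them. The words $\wrd{pv}-\wrd{pv'}$, taken over all $p$, have disjoint supports and values $v/v'$ with $v,v'\le x/y$. By \eqref{two} with $j=2$ and $r=s=\lfloor h/2\rfloor$,
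\begin{equation}\label{largep}
|\{a\in A(x):a\text{ has a prime factor}>y\}|\le\pi_A(y,x)+O\big((x/y)^{1+1/s}\big).
\end{equation}

An integer up to $x$ with no prime factor above $x^{2/3}$ is a product of two integers up to $x^{2/3}$ \cite{ep38}. Fix a dyadic interval for the first factor and apply \eqref{two} with $j=1$ and $r=3$. This shows that $A(x)$ has $O(x^{2/3}\log x)$ elements of this kind. Together with \eqref{largep}, it gives
$$|A(x)|\le\pi_A(x^{2/3},x)+O(x^{2/3}\log x).$$
A prime in $(x/2,x]$ that is not in $A$ divides no element of $A(x)$. Hence, by \eqref{hyp}, there are $O(x^\theta\log x)$ such primes. For every fixed $\alpha>\theta$, the number of bad integers up to $x$ is therefore at most
$$
x^\alpha\prod_{p\le n,\ p\notin A}(1+p^{-\alpha})\prod_p\Big(1+\sum_{e\ge2}p^{-e\alpha}\Big)\ll x^\alpha .
$$
This proves the first statement.

In both cases of the definition of $w$ we have $(n/w)^{1+1/s}\le n^{1/2}$. By \eqref{largep}, at most $\pi(n)+O(n^{1/2})$ elements of $A$ are equal to $1$, are prime, or have a prime factor above $w$. It remains to show that at most $n^{1/2+o(1)}$ of the other elements have bad part $b>w$. We split these elements into $n^{o(1)}$ classes, and in each class we write them as products of three factors taking at most $X,Y,Z$ values, where
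\begin{equation}\label{boxes}
X,Y,Z\le n^{1/2+o(1)},\qquad XYZ\le n^{3/2+o(1)}/w .
\end{equation}

The elements divisible by some $p^e>w$ with $e\ge2$ form one class. The factors are $p^e$, $a/p^e$ and $1$, with $X\ll n^{1/2}$, $Y\le n/w$ and $Z=1$.

For any other element $a=gb$, write $b$ as a product of powers of distinct primes. Each of these powers is bad and at most $w$. Since $g\le n/w\le n^{1/2}$, we can take a maximal subproduct $b_1$ with $gb_1^\theta\le n^{1/2}$. Let $b_2$ be one of the remaining prime powers, or $1$ if none remains, and let $b_3=b/(b_1b_2)$. We have
$$gb^\theta\le nw^{\theta-1}=n^{3/2}/w\le n,\qquad b_2^\theta\le w^\theta=n^{1/2}.$$
Also $b_3^\theta\le n^{1/2}$, since either $b_3=1$ or $g(b_1b_2)^\theta>n^{1/2}$. Classify the elements by the dyadic intervals containing $g,b_1,b_2,b_3$. By the first statement of the lemma, the factors $gb_1$, $b_2$, $b_3$ satisfy \eqref{boxes}.

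If $h\le24$, then $XYZ\le n^{3/4+o(1)}$, so the product of the two smallest of $X,Y,Z$ is at most $n^{1/2+o(1)}$. Merge these two factors and apply \eqref{two} with $j=1$ and $r=3$. The class has at most $n^{1/2+o(1)}$ elements. If $h\ge25$, then $XYZ\le n^{1-4/(h-8)+o(1)}$, and Lemma~\ref{three} gives the same bound.
\end{proof}

From now on the primes of $A$ enter through one observation. Let $F$ be a nonzero word of degree $0$ supported on composite elements, and suppose that $\nu(F)=x/x'$, where $x,x'$ are good and $\omega(x)=\omega(x')$. Then
\begin{equation}\label{close}
|F|+2\omega(x)>2h .
\end{equation}
This follows by applying \eqref{Bh} to the word $F-\sum_{p\mid x}\wrd p+\sum_{p\mid x'}\wrd p$.

\medskip
\noindent\underline{Step 2} {\it The initial graph.}

Let $j$ be a positive integer and $\phi>0$. We say that $(j,\phi)$ is {\it attainable} if there are $u,u'\in[0,\gamma)$ with $u+u'=2\gamma-2\phi$ such that, along a subsequence of our values of $n$, there is a family $\mathcal E$ of $n^{\gamma-o(1)}$ nonzero words with these properties:
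\begin{itemize}
\item the words have equal degrees and lengths at most $j$, and their supports are pairwise disjoint sets of composite elements;
\item $\nu(E)=x_Ey_E$, where $x_E$ is good and at most $n^{u+o(1)}$, and the rational number $y_E$ takes at most $n^{u'+o(1)}$ values.
\end{itemize}
Since $u$ and $u'$ may be increased, an attainable pair remains attainable when $\phi$ is replaced by a smaller positive number. If $(j,\phi)$ is attainable and $1\le r\le h/j$ is an integer, then \eqref{two} gives $\gamma\le(\gamma-\phi)(1+1/r)$, that is,
\begin{equation}\label{stop}
\phi\le\frac{\gamma}{r+1}.
\end{equation}

\begin{lemma}\label{start}
The pair $(1,\gamma-\frac12)$ is attainable.
\end{lemma}

\begin{proof}
Fix $\beta$ with $h/(2h-1)<\beta<\gamma$. Let $a=gb$ be a composite element with $b\le w$. List the prime factors of $g$ in increasing order, and let $v$ be the product of the longest initial segment for which $bv\le n^\beta$. If $b>n^\beta$, take $v=1$. Put $y_a=bv$ and $x_a=g/v$. Either $y_a\le n^\beta$ or $y_a$ is a bad integer up to $w$. So by Lemma~\ref{structure}, $y_a$ takes at most $2n^\beta$ values.

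Keep $n^{\gamma-o(1)}$ of these elements for which $\omega(x_a)$ has a common value $\ell$ and $x_a$ lies in a common interval $(X/2,X]$. Two of them, say $a$ and $a'$, have $y_a=y_{a'}$. Applying \eqref{close} to $\wrd a-\wrd{a'}$ gives $\ell\ge h$.

For any element that we kept, the least prime factor $p$ of $x_a$ thus satisfies $p\le x_a^{1/h}$. By the choice of $v$ it also satisfies $y_ap>n^\beta$. Hence $x_a^{1-1/h}\le x_a/p<n^{1-\beta}$, and
$$x_a<n^{(1-\beta)h/(h-1)}<n^\beta .$$
Along a subsequence, $X=n^{u+o(1)}$ with $0\le u\le\beta$. Since $y_a\le2n/X$, the words $\wrd a$ have the required properties with $u'=\min(1-u,\beta)$, and $u+u'\le1$.
\end{proof}

Lemma~\ref{start} and \eqref{stop} with $r=h$ give the first of our two bounds:
\begin{equation}\label{first}
\gamma\le\frac{h+1}{2h}\le\frac23 .
\end{equation}

\medskip
\noindent\underline{Step 3} {\it Doubling paths.}

In the next lemma, $L_k$ is the average number of edges per path that survive $k$ rounds of cancellation.

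\begin{lemma}\label{double}
Let $(j,\phi)$ be attainable, with $\phi\ge1/(4h)$. Let $T\ge20$ be even, and let $K\ge1$ be an integer with $2^KTj\le h$. Then there are numbers
$$T=L_0\ge L_1\ge\dots\ge L_K>0$$
such that $(2^kL_kj,\Delta_k)$ is attainable for $1\le k\le K$, where
$$\Delta_0=0,\qquad\Delta_{k+1}=2\Delta_k+(L_k-10)\phi .$$
\end{lemma}

\begin{proof}
The recursion and $T\geq20$ ensure that $\Delta_k\ge10\phi$ for all $k\ge1$.

Take $u,u'$ and $\mathcal E$ from the definition of attainability, with $m=|\mathcal E|=n^{\gamma+o(1)}$. Let $X=n^{u+o(1)}$ and $Y=n^{u'+o(1)}$ be upper bounds for the sizes of the vertex classes in the graph of $\mathcal E$. Put $d=m/X$ and $d'=m/Y$. Both tend to infinity, and $dd'=n^{2\phi+o(1)}$.

Split each left vertex into as few vertices of degree at most $\lceil d\rceil$ as possible, labelling each of them with the original number $x_E$. Do the same on the right with $d'$. The classes now have at most $2X$ and $2Y$ vertices. Then repeatedly delete left vertices of degree below $d/8$ and right vertices of degree below $d'/8$. We obtain a graph $G$ with at least $m/2$ edges, with left degrees $\asymp d$ and right degrees $\asymp d'$. It has no cycle of length at most $2T$, since $Tj\le h$.

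Let $\mathcal P$ be the set of directed paths in $G$ that have $T$ edges and start and end on the left. The degree bounds give
$$M:=|\mathcal P|\asymp md'(dd')^{T/2-1}=n^{u+T\phi+o(1)},$$
and they show that each edge lies on $O(M/m)$ members of $\mathcal P$. A given path with $L$ edges is extended to a member of $\mathcal P$ by adding $T-L$ edges at its two ends. Any one or two consecutive steps can be chosen in $O(dd')$ ways, so the number of extensions is
\begin{equation}\label{extend}
O\big((dd')^{(T-L)/2+1}\big)=n^{(T-L+2)\phi+o(1)} .
\end{equation}

For $0\le k\le K$ we construct a list $\mathcal F_k$ with $Mn^{-o(1)}$ entries. An entry consists of a set of $2^k$ members of $\mathcal P$, a nonzero word $F$, and two good integers $x,z$. We require the following.
\begin{itemize}
\item[(i)] No member of $\mathcal P$ belongs to two entries of $\mathcal F_k$.
\item[(ii)] $F$ has degree $0$. It is a sum, with signs $\pm1$, of the words of exactly $2^kL_k$ distinct edges, each lying on one of the paths of the entry.
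\item[(iii)] $\nu(F)=x/z$ and $x,z\le n^{u-\Delta_k+o(1)}$.
\end{itemize}
In $\mathcal F_0$ there is one entry for each member of $\mathcal P$. Its word is the alternating sum along the path, and $x,z$ are the labels of the two ends.

Suppose that $\mathcal F_k$ has been constructed and $k<K$. We first claim that any one word occurs in at most
$$\mu=n^{(T-L_k+2)\phi+o(1)}$$
entries. The words of the edges have disjoint supports, so $F$ determines the set $S$ of edges in (ii). In an entry with word $F$, one of the $2^k$ paths contains at least $L_k$ edges of $S$. This path has a subpath with at least $L_k$ edges that begins and ends with edges of $S$. Two vertices of $G$ are joined by at most one path with at most $T$ edges, so there are only $O(1)$ possibilities for this subpath. The claim follows from \eqref{extend} and (i).

All words in $\mathcal F_k$ have length at most $h$, so we may pass to a coherent sublist. Put
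$$V=n^{\Delta_k+(L_k-3)\phi}>1 .$$
In each entry write $x=x_1v$, where $v$ is the product of the longest initial segment of the increasing list of prime factors of $x$ for which $v\le V$. Classify the entries by the triple $(z,v,\omega(x_1))$. There are at most $n^{u+(L_k-3)\phi+o(1)}$ classes. In each class, form disjoint pairs of entries with different words for as long as possible. At most $\mu$ entries of the class are left over. The total number left over is at most
$$n^{u+(T-1)\phi+o(1)}=Mn^{-\phi+o(1)},$$
so we obtain $Mn^{-o(1)}$ pairs.

Consider a pair with words $F,F'$ and numbers $(x_1v,z)$, $(x_1'v,z)$. We form a new entry from the union of the two sets of paths, the word $F-F'$, and the numbers $x_1,x_1'$. The word $F-F'$ is nonzero and has degree $0$ and value $x_1/x_1'$. By coherence it is a signed sum of the words of at most $2^{k+1}L_k$ distinct edges. Its length is therefore at most $2^{k+1}Tj\le h$, and \eqref{close} gives $\omega(x_1)>h/2$.

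Let $p$ be the least prime factor of $x_1$. By \eqref{first} we have $x_1\le n^{2/3}$, so
$$p\le x_1^{2/h}\le n^{4/(3h)}\le n^{7\phi}.$$
The choice of $v$ gives $vp>V$. Hence
$$x_1<\frac{xp}V\le n^{u-2\Delta_k-(L_k-10)\phi+o(1)}=n^{u-\Delta_{k+1}+o(1)},$$
and the same holds for $x_1'$. Finally, keep a positive proportion of the new entries whose words involve the same number of edges. Along a subsequence this number does not depend on $n$, and we denote it by $2^{k+1}L_{k+1}$. Then $0<L_{k+1}\le L_k$, and $\mathcal F_{k+1}$ satisfies (i)--(iii).

It remains to extract disjoint words. By (i) and (ii), a given edge occurs in the words of $O(M/m)$ entries of $\mathcal F_k$. A greedy choice therefore gives $n^{\gamma-o(1)}$ entries whose words have pairwise disjoint supports. These words have degree $0$ and length at most $2^kL_kj$. Take $x_E=x$ and $y_E=1/z$. The definition of attainability is then satisfied with both exponents equal to $u-\Delta_k$, which is nonnegative by (iii). So $(2^kL_kj,\gamma-u+\Delta_k)$ is attainable, and $\gamma-u>0$.
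\end{proof}

\medskip
\noindent\underline{Step 4} {\it Iteration.}

Define the {\it surplus} of an attainable pair $(j,\phi)$ to be
$$\sigma=1-\frac{\gamma j}{2h\phi}.$$
The surplus is always less than $1$. If it is positive, then $\phi>\gamma/(2h)>1/(4h)$. The pair of Lemma~\ref{start} has surplus
$$\sigma_0=1-\frac\gamma{h(2\gamma-1)},$$
which is positive because $\gamma>h/(2h-1)$. Choose an integer $k$ and an even integer $T_0$ with
$$\frac8{\sigma_0}\le2^k<\frac{16}{\sigma_0},\qquad\frac{96}{\sigma_0}\le T_0<\frac{98}{\sigma_0},$$
and put $Q=2^{k+1}T_0<3200/\sigma_0^2$.

\begin{lemma}\label{gain}
If $(j,\phi)$ is attainable with surplus $\sigma\ge\sigma_0$, and $Qj\le h$, then some attainable pair $(j',\phi')$ with $j'\le Qj$ has surplus at least $3\sigma/2$.
\end{lemma}

\begin{proof}
Choose the integer $K$ with $T_0\le h/(2^Kj)<2T_0$; then $K\ge k$. Let $T$ be the largest even integer not exceeding $h/(2^Kj)$. Thus
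$$T_0\le T<2T_0,\qquad\Big(1-\frac2T\Big)h\le2^KTj\le h .$$
Apply Lemma~\ref{double}, and put
$$\lambda=\frac{L_k}T,\qquad\delta=2^{-k}+\frac{12}T\le\frac{\sigma_0}4,\qquad\tau=\frac{1+\lambda}2-\delta>0 .$$
We have $L_0=T$, $L_i\ge\lambda T$ for $i<k$, and $L_i>0$ for all $i$. Hence for $k\le l\le K$,
\begin{equation}\label{Delta}
\begin{split}
\Delta_l&=2^l\phi\sum_{i=0}^{l-1}2^{-1-i}(L_i-10)\\
&\ge2^lT\phi\left(\frac{1+\lambda}2-2^{-k}-\frac{10}T\right)=2^lT\phi\left(\tau+\frac2T\right).
\end{split}
\end{equation}

First take $l=K$. The pair $(2^KL_Kj,\Delta_K)$ is attainable and $2^KL_Kj\le h$, so \eqref{stop} with $r=1$ applies. Since $\tau+2/T\le1$, we obtain
$$\frac\gamma2\ge\Delta_K\ge\frac{h\phi}j\left(1-\frac2T\right)\left(\tau+\frac2T\right)\ge\frac{h\phi}j\,\tau .$$
In other words, $\tau\le1-\sigma$. So a substantial amount of cancellation must have occurred in the first $k$ rounds.

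Now take $l=k$, and let $\sigma'$ be the surplus of $(j',\phi')=(2^kL_kj,\Delta_k)$. Clearly $j'\le Qj$. Using \eqref{Delta}, then $\lambda=2\tau-(1-2\delta)$, and then $\tau\le1-\sigma$, we get
$$
1-\sigma'\le(1-\sigma)\frac\lambda\tau=2(1-\sigma)-(1-2\delta)\frac{1-\sigma}\tau\le1-2\sigma+2\delta .
$$
Therefore $\sigma'\ge2\sigma-2\delta\ge3\sigma/2$.
\end{proof}

Let $t$ be the least integer with $(3/2)^t\sigma_0\ge1$. If $Q^t\le h$, we could apply Lemma~\ref{gain} $t$ times, starting from $(1,\gamma-\frac12)$, and reach a surplus of at least $1$. This is impossible. Hence
$$\log h<t\log Q\le C_1\big(\log(2/\sigma_0)\big)^2$$
with an absolute constant $C_1\ge1$. So $\sigma_0\le2e^{-c_0\sqrt{\log h}}$, where $c_0=C_1^{-1/2}$. The definition of $\sigma_0$ can be rewritten as
$$\gamma=\frac12+\frac1{4h(1-\sigma_0)-2}.$$
For all $h$ above an absolute constant, it follows that
$$\gamma\le\frac12+\frac{1+C_0e^{-c_0\sqrt{\log h}}}{4h}$$
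with an absolute $C_0\ge2$. For the remaining values of $h$, this inequality follows from \eqref{first} after enlarging $C_0$. Together with \eqref{first}, it gives $\gamma\le\Gamma_h$. $\blacksquare$

\bigskip
\noindent
{\bf Proof of Theorem \ref{lower}}.
For large $i$, let $P_i$ be the set of primes in $(2^{i-1},2^i]$, and let $N=|P_i|\asymp2^i/i$. Put
$$m=\left\lfloor2^{\frac{hi^2}{2h-1}}e^{-Ci\log i}\right\rfloor,$$
where $C$ is large in terms of $h$. Choose independent random integers $a_1,\dots,a_{2m}$, each a product of $i$ independent uniformly random elements of $P_i$. Call a set $J$ of $j$ indices, where $1\le j\le2h$, {\it dangerous} if at most $2h$ primes divide $\prod_{l\in J}a_l$ to an odd power.

If $J$ is dangerous, the $ij$ primes chosen for its members take at most $ij/2+h$ different values. There are at most $(ij)^{ij}$ patterns of equalities among these primes. So the expected number of dangerous $j$-sets is at most
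\begin{equation}\label{expect}
(2m)^j(ij)^{ij}N^{h-ij/2}.
\end{equation}
For $j=1$ this is at most $m/(2h)$ when $i$ is large. For $2\le j\le2h\le i$ we have
$$\frac{ij/2-h}{j-1}=\frac i2+\frac{i/2-h}{j-1}\ge\frac{h(i-1)}{2h-1}.$$
Since $N^{i-1}=2^{i^2}e^{-O(i\log i)}$, the quantity \eqref{expect} is again at most $m/(2h)$, provided that $C$ is large enough.

Fix an outcome with at most $m$ dangerous sets, and delete one index from each. The remaining integers are distinct, because two equal ones would form a dangerous set. They form a set $A_i\subseteq[2^{i^2}]$ of at least $m$ composite numbers. Let $A$ consist of all primes together with the sets $A_i$ for all large $i$.

Let $S\subseteq A$ with $1\le|S|\le2h$. If $S$ consists of primes, its product is not a square. Otherwise $S$ meets some $A_i$, and more than $2h$ primes of $P_i$ divide the product of $S\cap A_i$ to an odd power. One of these primes is not in $S$, and it divides no element of $S\setminus A_i$. So again the product of $S$ is not a square.

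Suppose that $\prod a^{e_a}=1$ is a nontrivial relation in $A$ with integer exponents and $\sum|e_a|\le2h$. After dividing the exponents by their greatest common divisor, the elements with odd exponent form a nonempty set with square product. This is impossible, so $A$ is a multiplicative $B_h$ set, even when repeated factors are allowed. Finally, for $2^{i^2}\le n<2^{(i+1)^2}$ we have
$$|A(n)|-\pi(n)\ge|A_i|\ge n^{\frac h{2h-1}}e^{-O_h(i\log i)},$$
and $i\asymp\sqrt{\log n}$. $\blacksquare$

\bigskip
\noindent
{\bf Proof of Proposition \ref{sharp}}.
By \cite{luw}, for every large $N$ there is a graph on $N$ vertices with $\gg_hN^{1+2/(3h-2)}$ edges and no cycle of length at most $2h$. Put $\vartheta=1-1/(7h)$. Take a large integer $x_1$ and put $x_{i+1}=x_i^3$. For each $i$, choose a set $Q_i$ of $\lfloor x_i^\vartheta\rfloor$ primes in $(x_i/2,x_i]$, and place such a graph on $Q_i$. Let $A$ consist of the primes outside $\bigcup Q_i$ and of the products $pq$ along the edges of these graphs.

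A nonempty subset of $A$ with square product contains no prime, and the corresponding edges contain a cycle. So it has more than $2h$ elements. As in the previous proof, $A$ is a multiplicative $B_h$ set. Only $O(n^\vartheta)$ primes up to $n$ are missing from $A$. For $n=x_i^2$, only $O(x_i^\vartheta)$ primes up to $n$ are missing, and so
$$|A(n)|-\pi(n)\gg_hx_i^{\vartheta\left(1+\frac2{3h}\right)}=n^{\frac12+\frac{11}{42h}-\frac1{21h^2}}\ge n^{\frac12+\frac{0.26}h},$$
where the last inequality uses $h\ge25$. $\blacksquare$

\end{document}
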